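\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\mathbb P}
\newcommand{\z}{\mathbb Z}
\newcommand{\h}{\mathsf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Counting Favorite Sites in Two and More Dimensions:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hao, Li, Okada and Zheng proved that simple random walk on $\z^2$ has three favorite sites infinitely often and four only finitely often, and they found the growth rate of the number of favorite sites on $\z^d$, $d\ge3$. We give short, self-contained proofs of both theorems. For $d=2$, we break a tie between favorite sites by inserting two-step loops into the path, and we bound the cost of doing so by resampling short excursions. No second moment estimate is needed. The argument also shows that $k$ sites tie for the lead at local time $m$ with probability $O\big((\log m/\sqrt m)^{k-1}\big)$.
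\end{abstract}

\section{Introduction}
Consider a simple random walk $(S_n)_{n\ge0}$ on $\z^d$, started at the origin. Up to time $n$, its local time at a site $x$ and its maximal local time are
\[
\xi(x,n):=\#\{0\le j\le n:S_j=x\},\qquad \xi^*(n):=\max_{x\in\z^d}\xi(x,n).
\]
The study of $\xi^*(n)$ goes back to Erd\H{o}s and Taylor \cite{ET60}, who found its first-order asymptotics for $d\ge3$ and its order of magnitude for $d=2$. Their conjecture that $\xi^*(n)/(\log n)^2\to1/\pi$ in the plane was settled by Dembo, Peres, Rosen and Zeitouni \cite{DPRZ01}, and Rosen \cite{Ro05} later found a proof that stays on the lattice. For $d\ge3$, the large deviations of $\xi^*(n)$ were recently determined by Li and Zheng \cite{LZ26a,LZ26b}.

The elements of
\[
\cK^{(d)}(n):=\{x\in\z^d:\xi(x,n)=\xi^*(n)\}
\]
are called the favorite sites at time $n$. Erd\H{o}s and R\'ev\'esz \cite{ER84,ER87} raised the following problem:
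\begin{equation}\label{question}
\text{For which $r$ and $d$ does $\#\cK^{(d)}(n)=r$ hold for infinitely many $n$?}
\end{equation}
They showed in \cite{ER91} that every $r$ occurs when $d\ge3$. On $\z$, T\'oth \cite{To01} excluded $r\ge4$, following his work with Werner on favorite edges \cite{TW97}, and Ding and Shen \cite{DS18} proved that $r=3$ does occur. Hao, Li, Okada and Zheng \cite{HLOZ} settled the planar case and made the result for $d\ge3$ quantitative.

The proof in \cite{HLOZ} for $d=2$, which is the only one we know of, is long. It starts from a lower deviation bound for $\xi^*(n)$, obtained by refining the multiscale second moment argument of \cite{Ro05}. It then decomposes the local time along several domino tilings, screens the near-favorite sites in three rounds, and treats separately the possible distances between successive favorite sites.

\subsection{Main results}
We give proofs of the two main theorems of \cite{HLOZ} that need none of these steps.

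\begin{thm}[$d=2$]\label{thm2}
With probability one,
\[
\limsup_{n\to\infty}\#\cK^{(2)}(n)=3.
\]
\end{thm}

\begin{thm}[$d\ge3$]\label{thm3}
Let $\gamma_d:=\p(S_n\ne0\text{ for all }n\ge1)$. With probability one,
\[
\limsup_{n\to\infty}\frac{\#\cK^{(d)}(n)}{\log\log n}=-\frac1{\log\gamma_d}.
\]
\end{thm}

The hard part is the upper bound in Theorem \ref{thm2}. We deduce it from the following estimate, which appears to be new.

\begin{pro}[$d=2$]\label{ties}
For every $k\ge2$ there is $C(k)<\infty$ such that, for all $m\ge2$,
\[
\p\big(\xi^*(n)=m\text{ and }\#\cK^{(2)}(n)\ge k\text{ for some }n\big)\le C(k)\Big(\frac{\log m}{\sqrt m}\Big)^{k-1}.
\]
\end{pro}

For $k=4$ this gives $m^{-3/2}(\log m)^3$, where \cite{HLOZ} obtains $m^{-3\kappa}$ with $\kappa$ slightly larger than $1/3$. For $k=2,3$ the bound is optimal up to the logarithm, by Lemma \ref{lowerlem}.

\subsection{Sketch of the proof}
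As in \cite{HLOZ}, we index time by the value $m$ of the maximal local time. Let $d=2$. Each additional favorite site at level $m$ appears with probability at least of order $m^{-1/2}$, so three of them appear infinitely often. The proof of Proposition \ref{ties} has two steps.

\emph{Breaking a tie.} Stop the walk when a $k$-th site ties for the lead at level $m$. At each of the other $k-1$ leaders $x$, insert between $0$ and $w-1$ loops of the form $(x,y,x)$. One insertion divides the probability of the path by $16$. It can be made in about $m$ places, and undone in as many ways as there are such loops in the path. So if the number of these loops is at most $m/16+O(m/w)$, all the insertions together cost only a constant factor. The new path still ends when one of the first $2k-1$ sites reaches level $m$, and all such paths together have probability weight at most $2k-1$. Moreover, the numbers of inserted loops can be read off from the new local times, up to boundedly many choices. Hence a tie has probability $O(w^{-(k-1)})$.

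\emph{Counting loops.} It remains to bound the number of loops at a leader. A union bound over all visited sites gives $m/16+O(m^{3/4})$, which is too weak: for $k=4$ the error must be below $m^{2/3}$. Instead we resample the excursions from $x$ that last at most $R$ steps. This changes no local time outside the ball of radius $R$ around $x$, so $x$ remains one of the first $O(R^2)$ sites to reach level $m$. A union bound over $O(R^2)$ sites therefore suffices at this scale. Using $R=2^{2^i}$ for $O(\log m)$ values of $i$, we get an error $O(\sqrt m\log m)$, and we can take $w\approx\sqrt m/\log m$.

For $d\ge3$, a first moment bound shows that simultaneous favorite sites are far apart. Each additional one then costs a factor $\gamma_d+o(1)$.

Several ingredients come from earlier work. The stopping times of Section \ref{se:pre}, the argument of Section \ref{se:lower} and the plan of Section \ref{se:high} are those of \cite{HLOZ}. So is the idea of treating two-step loops as an adjustable part of the local time, whose size must be controlled to an accuracy better than $m^{2/3}$. Comparing weights through local insertions is the multi-valued map principle, familiar from the self-avoiding walk \cite{Ke63,DGHM16}. Loop insertions are also used in \cite{LZ26b} to study $\xi^*(n)$ for $d\ge3$. Our contribution is the two steps described above.

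\begin{rem}
We mention one extension and one open point.
\begin{enumerate}
\item It is asked in \cite[Remark 1.4]{HLOZ} whether Theorem \ref{thm2} has a proof that adapts to other lattices and walks. Ours applies to all symmetric, irreducible, finite-range walks on $\z^2$, and its upper bound also gives T\'oth's theorem on $\z$; see Remark \ref{other}.
\item We do not know whether the logarithm in Proposition \ref{ties} can be removed.
\end{enumerate}
\end{rem}

\subsection{Organization and conventions}
Section \ref{se:pre} collects elementary estimates. Theorem \ref{thm3} is proved in Section \ref{se:high}. Theorem \ref{thm2} and Proposition \ref{ties} are proved in Section \ref{se:plane}, which does not depend on Section \ref{se:high}.

The letters $c$ and $C$ denote positive finite constants that may vary between occurrences. They depend only on $d$ unless other parameters are displayed, as in $C(k)$. Numbered constants keep their values.

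\section{Preliminaries}\label{se:pre}
We write $|\cdot|$ for the Euclidean norm, $D(x,R):=\{u\in\z^d:|u-x|\le R\}$, and $S_{[0,n]}:=(S_0,\dots,S_n)$. For $A\subset\z^d$ let $\h_A:=\inf\{n\ge1:S_n\in A\}$, and let $\h_x:=\h_{\{x\}}$. For $d\ge3$ we abbreviate $\gamma_d$ to $\gamma$.

Besides recurrence, transience and the Markov property, we use three textbook facts. The first is the pair of heat kernel bounds \cite[Chapter 2]{LL10}
\begin{equation}\label{heat}
\sup_x\p(S_n=x)\le Cn^{-d/2},\qquad \p(S_{2n}=0)\ge cn^{-d/2}\qquad(n\ge1).
\end{equation}
The second is Chernoff's bound \cite[Theorem 2.1]{JLR00}: a binomial variable $Y$ with mean at most $v$ satisfies
\begin{equation}\label{chernoff}
\p(Y\le\mathbb EY-t)\le e^{-t^2/(2v)}\qquad(t>0).
\end{equation}
The third is the conditional Borel--Cantelli lemma \cite[Theorem 4.3.4]{Du19}: if $(\mathcal H_m)$ is a filtration, $A_m\in\mathcal H_{m+1}$, and $\sum_m\p(A_m\mid\mathcal H_m)=\infty$ a.s., then a.s.\ infinitely many $A_m$ occur.

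The next two lemmas are classical. We include their proofs, which follow \cite{DE51} and \cite{CFRRS05} respectively.

\begin{lem}[$d=2$]\label{escape}
For all $n\ge2$ and $y\in\z^2$,
\[
\frac c{\log n}\le\p(\h_{\{0,y\}}>n)\le\p(\h_0>n)\le\frac C{\log n}.
\]
\end{lem}
\begin{proof}
Let $A=\{0,y\}$ and $u(n)=\p(\h_A>n)$. The reflection $x\mapsto y-x$ shows that $u$ is the same for the walk started at $y$. Decomposing at the last visit to $A$ up to time $N$, we get
\[
1=\sum_{j=0}^N\p(S_j\in A)\,u(N-j).
\]
For $y=0$ and $N=n$, this and \eqref{heat} give $1\ge c\,u(n)\log n$. For general $y$, take $N=an$ with a large integer constant $a$. By \eqref{heat}, the terms with $j>N-n$ add up to at most $C/(a-1)\le1/2$, and the other terms add up to at most $Cu(n)\log n$.
\end{proof}

\begin{lem}[$d\ge3$]\label{twopoint}
There is $\theta<\sqrt{1-\gamma}$ such that, for all $y\ne0$ and all integers $r\ge1$,
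\[
\p(\h_y<\infty)\le C|y|^{-1/2},\qquad \p\big(\xi(0,\infty)+\xi(y,\infty)\ge r\big)\le\theta^{r-1}.
\]
\end{lem}
\begin{proof}
For the first bound, sum \eqref{heat} over $n\ge|y|$. For the second, the same reflection as above shows that $\xi(0,\infty)+\xi(y,\infty)$ is geometric on $\{1,2,\dots\}$. Its mean is $(1+\p(\h_y<\infty))/\gamma$. The walk can reach $y$ only from a neighbor of $y$, and from each neighbor it hits $y$ with probability $1-\gamma$. So the mean is at most $(2-\gamma)/\gamma$, and the bound holds with $\theta=2(1-\gamma)/(2-\gamma)$. Finally, $\theta^2<1-\gamma$ because $(2-\gamma)^2=4(1-\gamma)+\gamma^2$.
\end{proof}

We now describe the favorite sites level by level. For $m\ge2$ and $k\ge1$, let
\[
T_m^k:=\inf\big\{n:\#\{x:\xi(x,n)\ge m\}=k\big\},\qquad L_m^k:=S_{T_m^k},
\]
and let $\cF_m^k$ be the $\sigma$-algebra generated by $S_{[0,T_m^k]}$. Thus $L_m^k$ is the $k$-th site to reach level $m$, and $T_m^k$ is the time of the $m$-th visit to it. These times are a.s.\ finite. For $d=2$ this follows from recurrence. For $d\ge3$, the walk infinitely often goes back and forth $m$ times along one edge, and by transience it does so along infinitely many edges. Let
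\[
M_m^k:=\{T_m^k<T_{m+1}^1\}\in\cF_m^k\cap\cF_{m+1}^1,\qquad \cN_m:=\max\{k:M_m^k\text{ occurs}\}.
\]
The event $M_m^1$ always occurs, and
\begin{equation}\label{step}
M_m^{k+1}=M_m^k\cap\big\{S_n\notin\{L_m^1,\dots,L_m^k\}\text{ for }T_m^k<n\le T_m^{k+1}\big\}.
\end{equation}
For $T_m^1\le n<T_{m+1}^1$ we have $\xi^*(n)=m$ and $\cK^{(d)}(n)=\{L_m^k:T_m^k\le n\}$. Hence $M_m^k$ is the event in Proposition \ref{ties}, and
\begin{equation}\label{Nm}
\cN_m=\max\big\{\#\cK^{(d)}(n):T_m^1\le n<T_{m+1}^1\big\}.
\end{equation}

We need only crude bounds on $T_m^1$. They come from the block argument of \cite{ET60}.

\begin{lem}\label{time}
\textup{(i)} If $d=2$, there is $C_0$ such that $\p(T_m^1>e^{C_0\sqrt m})\le e^{-m}$ for large $m$.

\noindent\textup{(ii)} If $d\ge3$ and $b>1/(1-\gamma)$, then $\p(T_m^1>b^m)\le e^{-m}$ for large $m$.
\end{lem}
\begin{proof}
Take an integer $s\ge2$, put $q=\p(\h_0\le s)$, and cut the walk into blocks of $ms$ steps. Independently, each block returns at least $m$ times to its own starting point with probability at least $q^m$. Using the first $\lceil mq^{-m}\rceil$ blocks, we obtain
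\[
\p\big(T_m^1>ms\lceil mq^{-m}\rceil\big)\le e^{-m}.
\]
For (i), take $s=\lceil e^{\sqrt m}\rceil$, so that $q^{-m}\le e^{C\sqrt m}$ by Lemma \ref{escape}. For (ii), fix $s$ so large that $q>1/b$.
\end{proof}

\section{Favorite sites for $d\ge3$}\label{se:high}

\subsection{Separation of favorite sites}
Let $B_m$ be the event that two of the sites $L_m^1,\dots,L_m^{\cN_m}$ lie within distance $m$ of each other.

\begin{lem}\label{separate}
We have $\p(B_m)\le Ce^{-cm}$.
\end{lem}
\begin{proof}
With $\theta$ as in Lemma \ref{twopoint}, fix $b$ such that $1/(1-\gamma)<b<\theta^{-2}$. Suppose that $B_m$ occurs and $T_{m+1}^1\le b^{m+1}$. Let $j\le b^{m+1}$ be the first time at which the walk visits one of the two close sites. These sites are $S_j$ and $S_j+y$ for some $0<|y|\le m$, and together they receive at least $2m$ visits from time $j$ on. Take a union bound over $j$ and $y$. By Lemmas \ref{twopoint} and \ref{time}, for large $m$,
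\[
\p(B_m)\le e^{-m}+(b^{m+1}+1)(2m+1)^d\,\theta^{2m-1}.
\]
This decays exponentially since $b\theta^2<1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
A union bound over the time of the first visit to $L_m^1$ gives $\p(T_m^1\le n)\le(n+1)(1-\gamma)^{m-1}$. Together with Lemma \ref{time} and the Borel--Cantelli lemma, this shows that a.s.\ $e^{cm}\le T_m^1\le e^{Cm}$ for large $m$. So $\log\log n=\log m+O(1)$ for $T_m^1\le n<T_{m+1}^1$. By \eqref{Nm}, it suffices to prove that a.s.
\[
\limsup_{m\to\infty}\frac{\cN_m}{\log m}=\beta:=-\frac1{\log\gamma}.
\]
Fix $a>0$ and put $k=k(m)=\lfloor a\log m\rfloor$, so that $(\gamma+o(1))^k=m^{-a/\beta+o(1)}$. We show that $M_m^{k+1}$ occurs finitely often if $a>\beta$ and infinitely often if $a<\beta$.

\emph{Upper bound.} Consider the events
\[
A_j:=\big\{T_m^{j+1}>T_m^j+m\big\}\cap\big\{S_n\ne L_m^j\text{ for }T_m^j<n\le T_m^j+m\big\}\in\cF_m^{j+1}.
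\]
The strong Markov property gives $\p(A_j\mid\cF_m^j)\le\p(\h_0>m)=\gamma+o(1)$. On $M_m^{k+1}\setminus B_m$, the walk needs more than $m$ steps to get from $L_m^j$ to $L_m^{j+1}$ for each $j\le k$, so $A_1,\dots,A_k$ all occur by \eqref{step}. Therefore
\[
\p(M_m^{k+1})\le\p(\h_0>m)^k+\p(B_m)\le m^{-a/\beta+o(1)},
\]
which is summable if $a>\beta$.

\emph{Lower bound.} Let $j\le k$. Suppose that $M_m^j$ occurs and that $L_m^1,\dots,L_m^j$ are at mutual distances greater than $m$. This event belongs to $\cF_m^j$ and contains $M_m^j\setminus B_m$. On it, by Lemma \ref{twopoint}, the walk avoids these $j$ sites forever after time $T_m^j$ with conditional probability at least $g:=\gamma-Ckm^{-1/2}$. In that case $M_m^{j+1}$ occurs, by \eqref{step}. For large $m$ we have $0<g<1$, and thus
\[
\p(M_m^{j+1}\mid\cF_m^1)\ge g\,\p(M_m^j\mid\cF_m^1)-\p(B_m\mid\cF_m^1).
\]
Iterating from $j=1$ gives
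\[
\p(M_m^{k+1}\mid\cF_m^1)\ge g^k-k\,\p(B_m\mid\cF_m^1).
\]
If $a<\beta$, then $g^k=m^{-a/\beta+o(1)}$ is not summable in $m$. The subtracted terms are a.s.\ summable, because their expectations are summable by Lemma \ref{separate}. The conditional Borel--Cantelli lemma, applied to the filtration $(\cF_m^1)_m$, finishes the proof.\qed

\section{Favorite sites for $d=2$}\label{se:plane}
By \eqref{Nm}, Theorem \ref{thm2} says that a.s.\ $M_m^3$ occurs for infinitely many $m$, and $M_m^4$ for only finitely many.

\subsection{The lower bound in Theorem \ref{thm2}}\label{se:lower}

\begin{lem}\label{lowerlem}
For $k=1,2$ and large $m$, we have $\p(M_m^{k+1}\mid\cF_m^k)\ge cm^{-1/2}$ on $M_m^k$.
\end{lem}
\begin{proof}
Let $n=\lceil e^{C_0\sqrt m}\rceil$. Suppose that the walk avoids $\{L_m^1,L_m^k\}$ during $(T_m^k,T_m^k+n]$ and visits some site $m$ times during $[T_m^k,T_m^k+n]$. That site is neither $L_m^1$ nor $L_m^k$, so $T_m^{k+1}\le T_m^k+n$, and $M_m^{k+1}$ occurs by \eqref{step}. By the strong Markov property and Lemmas \ref{escape} and \ref{time}, this scenario has conditional probability at least
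\[
\inf_y\p(\h_{\{0,y\}}>n)-\p(T_m^1>n)\ge cm^{-1/2}-e^{-m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm2}]
Two applications of Lemma \ref{lowerlem} give $\p(M_m^3\mid\cF_m^1)\ge c/m$ for large $m$. Since $M_m^3\in\cF_{m+1}^1$, the conditional Borel--Cantelli lemma applies.
\end{proof}

\subsection{Preliminaries for the upper bound: inserting loops}\label{se:insert}
A \emph{path} is a finite nearest-neighbor sequence $\omega=(\omega_0,\dots,\omega_n)$ with $\omega_0=0$. Its \emph{weight} is $W(\omega):=4^{-n}=\p(S_{[0,n]}=\omega)$. The weight $W(\cA)$ of a set $\cA$ of paths, possibly of different lengths, is the sum of the weights of its elements. If $T$ is an a.s.\ finite stopping time and $\cA$ is a set of possible values of $S_{[0,T]}$, then
\begin{equation}\label{weight}
W(\cA)=\p(S_{[0,T]}\in\cA)\le1.
\end{equation}

For neighboring sites $x$ and $y$, let
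\[
\ell_{x,y}(\omega):=\#\{t:(\omega_t,\omega_{t+1},\omega_{t+2})=(x,y,x)\}
\]
be the number of \emph{loops} $(x,y,x)$ in $\omega$. If $\omega_t=x$, then \emph{inserting} this loop at $t$ produces the path
\[
(\omega_0,\dots,\omega_t,\,y,\,x,\,\omega_{t+1},\dots,\omega_n).
\]
An insertion keeps the endpoint, adds one visit to $x$ and one to $y$, and divides the weight by $16$. It creates at most three new triples of consecutive positions, so it increases each count $\ell_{x',y'}$ by at most $3$.

\begin{lem}\label{insert}
Let $\cA$ be a set of paths, each visiting $x$ at least $m$ times. Let $\cA^+$ be the set of all paths obtained from a path of $\cA$ by inserting one loop $(x,y,x)$. If $\ell_{x,y}\le\Lambda$ on $\cA^+$, then
\[
W(\cA^+)\ge\frac m{16\Lambda}\,W(\cA).
\]
\end{lem}
\begin{proof}
Sum $W(\omega)$ over all pairs $(\omega,t)$ with $\omega\in\cA$ and $\omega_t=x$. The sum is at least $mW(\cA)$. Each pair is determined by $(\omega',t)$, where $\omega'\in\cA^+$ is the result of the insertion at $t$. Since a loop $(x,y,x)$ of $\omega'$ starts at $t$, each $\omega'$ comes from at most $\Lambda$ pairs. As $W(\omega)=16W(\omega')$, the sum is at most $16\Lambda W(\cA^+)$.
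\end{proof}

\subsection{Preliminaries for the upper bound: counting loops}\label{se:count}
A fixed site has about $m/16$ loops in each direction by the time of its $m$-th visit. The next proposition shows that the first sites to reach level $m$ do not have many more.

\begin{pro}\label{loops}
There is a constant $C_1$ with the following property. Let $G_m^k$ be the event that
\[
\ell_{L_m^j,\,y}\big(S_{[0,T_m^j]}\big)\le\frac m{16}+C_1\sqrt m\log m\qquad\text{for all $j\le k$ and all neighbors $y$ of $L_m^j$.}
\]
Then, for each fixed $k$, we have $\p(G_m^k)\ge1-m^{-k}$ for large $m$.
\end{pro}

\begin{proof}
Fix one of the four unit vectors $\mathbf e$. For $x\in\z^2$, let $\tau_x$ be the time of the $m$-th visit to $x$. By recurrence and the strong Markov property, $S_{[0,\tau_x]}$ consists of an initial piece, which ends at the first visit to $x$, followed by $m-1$ excursions from $x$. The excursions are i.i.d.\ and independent of the initial piece.

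Call an excursion from $x$ \emph{$0$-short} if it is the loop $(x,x+\mathbf e,x)$. For $i\ge1$, call it \emph{$i$-short} if it has at most $R_i:=2^{2^i}$ steps. These classes increase with $i$. Let $q_i$ be the probability that an excursion is $i$-short. By Lemma \ref{escape},
\begin{equation}\label{qi}
\tfrac1{16}=q_0\le q_1\le\cdots,\qquad 1-q_i\le C2^{-i}.
\end{equation}
Let $N_i(x)$ be the number of $i$-short excursions among the $m-1$, and put $Z_i(x):=N_i(x)/q_i$. Let $I$ be the least integer with $2^I\ge\sqrt m$. Then
\begin{equation}\label{ends}
Z_0(x)=16\,\ell_{x,x+\mathbf e}(S_{[0,\tau_x]}),\qquad Z_I(x)\le\frac m{q_I}\le m+C\sqrt m.
\end{equation}
So it suffices to bound the differences $Z_i(x)-Z_{i+1}(x)$ for $0\le i<I$ and $x\in\{L_m^1,\dots,L_m^k\}$.

\emph{Step 1: a fixed site.} Let $\cG_i(x)$ be the $\sigma$-algebra generated by the initial piece and by those of the $m-1$ excursions that are not $(i+1)$-short, together with their indices. Given $\cG_i(x)$, the other $N_{i+1}(x)$ excursions are independent, and each is $i$-short with probability $q_i/q_{i+1}$. Hence $Y:=N_{i+1}(x)-N_i(x)$ is conditionally binomial, with mean
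\[
\mu:=N_{i+1}(x)\Big(1-\frac{q_i}{q_{i+1}}\Big)\le m(1-q_i)\le Cm2^{-i}.
\]
Since $Z_i(x)-Z_{i+1}(x)=(\mu-Y)/q_i$ and $q_i\ge1/16$, the bound \eqref{chernoff} gives
\begin{equation}\label{onesite}
\p\big(Z_i(x)-Z_{i+1}(x)>t\bigm|\cG_i(x)\big)\le\exp\big(-c\,2^it^2/m\big)\qquad(t>0).
\end{equation}

\emph{Step 2: the union bound.} Define
\[
E_i(x):=\big\{\text{fewer than $k$ sites outside $D(x,R_{i+1})$ have local time at least $m$ at time $\tau_x$}\big\}.
\]
This event has three properties.
\begin{itemize}
\item It belongs to $\cG_i(x)$, because $(i+1)$-short excursions do not leave $D(x,R_{i+1})$.
\item It occurs whenever $x\in\{L_m^1,\dots,L_m^k\}$.
\item If it occurs, then $x=L_m^j$ for some $j\le k+\#D(0,R_{i+1})$.
\end{itemize}
By the third property,
\[
\sum_{x\in\z^2}\p(E_i(x))\le k+\#D(0,R_{i+1})\le k\,e^{C2^i}.
\]
By the first two properties and \eqref{onesite}, it follows that
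\begin{align}
\p\big(Z_i(L_m^j)-Z_{i+1}(L_m^j)>t\text{ for some }j\le k\big)
&\le\sum_{x\in\z^2}\p\big(E_i(x),\ Z_i(x)-Z_{i+1}(x)>t\big)\notag\\
&\le k\exp\big(C2^i-c\,2^it^2/m\big).\label{union}
\end{align}

\emph{Step 3: summing over scales.} Take $t=t_i:=K\sqrt m\,(1+2^{-i/2}\log m)$, so that
\[
2^it_i^2/m\ge K^2\big(2^i+(\log m)^2\big).
\]
If the constant $K$ is large enough, then \eqref{union} is at most $ke^{-(\log m)^2}$. Since $I\le C\log m$, we also have $\sum_{i<I}t_i\le C\sqrt m\log m$. By \eqref{ends}, outside an event of probability at most $kIe^{-(\log m)^2}$,
\[
Z_0(L_m^j)\le m+C\sqrt m\log m\qquad\text{for all }j\le k.
\]
A union bound over the four choices of $\mathbf e$ completes the proof.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{thm2}}\label{se:upper}

\begin{proof}[Proof of Proposition \ref{ties}]
Fix $k\ge2$. We may assume that $m$ is large. Put $w:=\lfloor\sqrt m/\log m\rfloor$. By Proposition \ref{loops}, it suffices to show that
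\begin{equation}\label{goal}
\p(M_m^k\cap G_m^k)\le C(k)\,w^{-(k-1)}.
\end{equation}

The event $M_m^k\cap G_m^k$ is determined by $S_{[0,T_m^k]}$. For a site $z$ and a set $X$ of $k-1$ other sites, let $\cA(z,X)$ be the set of values of $S_{[0,T_m^k]}$ for which this event occurs with $L_m^k=z$ and $\{L_m^1,\dots,L_m^{k-1}\}=X$. By \eqref{weight},
\begin{equation}\label{source}
\p(M_m^k\cap G_m^k)=\sum_{z,X}W(\cA(z,X)).
\end{equation}
A path in $\cA(z,X)$ ends at $z$. It visits each site of $X\cup\{z\}$ exactly $m$ times, and every other site fewer than $m$ times. In particular it does not return to a site $x\in X$ after the $m$-th visit, so $\ell_{x,y}\le m/16+C_1\sqrt m\log m$ for all $x\in X$ and all neighbors $y$ of $x$.

For each pair $(z,X)$, fix an enumeration $x_1,\dots,x_{k-1}$ of $X$ in order of non-increasing distance from $z$. Fix also, for each $i$, a neighbor $y_i$ of $x_i$ with $|y_i-z|>|x_i-z|$. Then
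\begin{equation}\label{order}
y_i\notin\{x_i,\dots,x_{k-1},z\}.
\end{equation}
Given $\mathbf j=(j_1,\dots,j_{k-1})\in\{0,\dots,w-1\}^{k-1}$, start from the paths of $\cA(z,X)$ and insert, one at a time and in all possible ways, $j_1$ loops $(x_1,y_1,x_1)$, then $j_2$ loops $(x_2,y_2,x_2)$, and so on. Let $\cA(z,X,\mathbf j)$ be the resulting set of paths.

\emph{Step 1: the insertions cost a constant.} At most $kw$ loops are inserted. So every path met along the way visits each $x_i$ at least $m$ times and satisfies
\[
\ell_{x_i,y_i}\le\frac m{16}+C_1\sqrt m\log m+3kw\le\frac m{16}\Big(1+\frac{C(k)}w\Big).
\]
Applying Lemma \ref{insert} once for each insertion, we get
\begin{equation}\label{cost}
W(\cA(z,X,\mathbf j))\ge\Big(1+\frac{C(k)}w\Big)^{-kw}W(\cA(z,X))\ge c(k)\,W(\cA(z,X)).
\end{equation}

\emph{Step 2: the new paths have bounded total weight.} Let $\omega\in\cA(z,X,\mathbf j)$, and let $V$ be the set of sites that $\omega$ visits at least $m$ times. Then
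\[
X\cup\{z\}\subset V\subset X\cup\{z,y_1,\dots,y_{k-1}\},
\]
so $r:=\#V\le2k-1$. By \eqref{order}, no inserted loop contains $z$, so $\omega$ still ends with its $m$-th visit to $z$. Hence $\omega$ is a possible value of $S_{[0,T_m^r]}$. By \eqref{weight}, the union of all the sets $\cA(z,X,\mathbf j)$ has weight at most $2k-1$.

\emph{Step 3: each new path is counted boundedly often.} The path $\omega$ determines $z$ and $V$, which leaves at most $4^{k-1}$ choices for $X\subset V\setminus\{z\}$. Once $z$ and $X$ are known, so are the sites $x_i$ and $y_i$. By \eqref{order}, the number of visits of $\omega$ to $x_i$ equals
\[
m+j_i+\sum_{h>i:\ y_h=x_i}j_h.
\]
These numbers determine $j_{k-1},j_{k-2},\dots,j_1$ in turn. So $\omega$ lies in $\cA(z,X,\mathbf j)$ for at most $4^{k-1}$ triples $(z,X,\mathbf j)$.

Now sum \eqref{cost} over $z$, $X$ and the $w^{k-1}$ values of $\mathbf j$. By \eqref{source} and Steps 2 and 3,
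\[
c(k)\,w^{k-1}\,\p(M_m^k\cap G_m^k)\le\sum_{z,X,\mathbf j}W(\cA(z,X,\mathbf j))\le4^{k-1}(2k-1).
\]
This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm2}]
Proposition \ref{ties} gives $\p(M_m^4)\le Cm^{-3/2}(\log m)^3$, which is summable. By the Borel--Cantelli lemma, a.s.\ $M_m^4$ occurs for only finitely many $m$.
\end{proof}

\begin{rem}\label{other}
Theorem \ref{thm2} and Proposition \ref{ties} hold for any irreducible walk on $\z^2$ with a symmetric, finitely supported step law $\nu$. This includes simple random walk on the triangular lattice. The bounds \eqref{heat} and the reflection in Lemma \ref{escape} remain valid, and only the following changes are needed.
\begin{itemize}
\item Paths take steps in the support of $\nu$, and $W(\omega):=\p(S_{[0,n]}=\omega)$.
\item Fix $v\ne0$ with $\nu(v)>0$, use only the loops $(x,x\pm v,x)$, and replace $1/16$ by $\nu(v)^2$. One of $x+v$ and $x-v$ is always farther from $z$ than $x$ is, so \eqref{order} can be arranged.
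\item In the definition of $E_i(x)$, multiply the radius $R_{i+1}$ by the maximal step length.
\end{itemize}
Sections \ref{se:insert}--\ref{se:upper} also apply to simple random walk on $\z$, with weights $2^{-n}$ and with $1/4$ in place of $1/16$, since $\p(\h_0>n)\le C/\log n$ holds there too. This recovers the theorem of T\'oth \cite{To01}.
\end{rem}

\end{document}
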